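\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Self-adjoint extensions in $K$-homology]{Self-adjoint extensions with finite deficiency indices in $K$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 19K33; Secondary 19K35, 47B25}
\keywords{Symmetric operators, deficiency indices, unbounded Fredholm modules, $K$-homology}

\begin{abstract}
Bettaieb, Matthey and Valette asserted that all self-adjoint extensions of a suitable symmetric operator with finite deficiency indices define one and the same $K$-homology class. As printed, this is false: Forsyth, Mesland and Rennie showed that an extension need not define a class. We give a short, elementary proof that, in odd degree, any two extensions which are unbounded Fredholm modules do have the same class. Only the finiteness of the deficiency indices is used. In even degree, over a unital algebra, the same statement holds exactly when the algebra has no non-zero finite-dimensional representation. If a dense subalgebra preserves the domains, the original assertion holds in both degrees over an ideal of finite codimension. As an application, we recover the addition formula for the Dirac operator on the circle.
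\end{abstract}

\maketitle

\part{Introduction}

\section{Statement of the main results}\label{s-intro}

Following Baaj and Julg~\cite{BJ}, one describes $K$-homology classes by unbounded self-adjoint operators. Cutting and gluing, however, produces symmetric operators with many self-adjoint extensions, and one needs to know whether the choice of extension matters.

Throughout, $A$ is a separable $C^*$-algebra, $\pi$ is a $*$-representation of $A$ on a separable Hilbert space $\HH$, and $i\in\{0,1\}$ is the degree. For $i=0$, the space $\HH$ is $\bbZ/2$-graded, $\pi$ is even, and the symmetric operators and their extensions are required to be odd.

\begin{Def}\label{def-cycle}
A self-adjoint operator $D$ on $\HH$ is an \emph{unbounded Fredholm module} over $A$, or briefly a \emph{cycle}, if
\begin{itemize}
\item[(a)] $\pi(a)(D^2+1)^{-1}$ is compact for all $a\in A$;
\item[(b)] the $*$-algebra $\Lip(D)$ of those $b\in A$ for which $\pi(b)$ preserves $\dom(D)$ and $[D,\pi(b)]$ is bounded is dense in $A$.
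\end{itemize}
Its class $[D]\in K^i(A)$ is that of the bounded transform $D(D^2+1)^{-1/2}$.
\end{Def}

Bettaieb, Matthey and Valette~\cite{BMV} consider a densely defined closed symmetric operator $T$ on $\HH$ subject to three conditions:
\begin{itemize}
\item[\bf(i)] both deficiency indices of $T$ equal some $n<\infty$;
\item[\bf(ii)] $\pi(a)(T^*T+1)^{-1}$ is compact for all $a\in A$;
\item[\bf(iii)] for $b$ in a dense subspace of $A$, the commutators of $\pi(b)$ with $T$ and $T^*$ are densely defined, and the second one is bounded.
\end{itemize}
Their main theorem \cite[Thm.~1.2]{BMV} says that every self-adjoint extension of $T$ defines a class in $K^i(A)$, and that this class, written $[\HH,\pi,T]$, is independent of the extension.

\emph{This statement is false, so we cannot prove it as printed.} Forsyth, Mesland and Rennie \cite[\S3.1]{FMR} showed that an extension need not define a class. They also disproved independence for $i=0$ and infinite deficiency indices \cite[\S3.4]{FMR}, a case claimed in \cite[Thms.~1.3 and~6.2]{BMV}. There remains the question whether, under {\bf(i)}, two extensions that are cycles have the same class. Our main result answers it.

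\begin{Thm}\label{thm-main}
Let $T$ satisfy {\bf(i)}, and let $D_1$ and $D_2$ be self-adjoint extensions of $T$ which are cycles of degree $i$ over $A$. Then
$$
[D_1]=[D_2]\;\in\;K^i(A)
$$
in each of the following cases:
\begin{itemize}
\item[(1)] $i=1$;
\item[(2)] $i=0$, and $A$ has no non-zero finite-dimensional representation.
\end{itemize}
\end{Thm}

In these cases, $[\HH,\pi,T]$ is therefore well defined as soon as one extension is a cycle, and it is the usual class when $T$ is self-adjoint. Conditions {\bf(ii)} and {\bf(iii)} are not needed, and no relation between $\Lip(D_1)$ and $\Lip(D_2)$ is assumed.

The existence of a class can also be rescued, provided {\bf(iii)} is replaced by the following stronger condition, which holds in the usual examples:
\begin{itemize}
\item[\bf(iii$^*$)] for $b$ in a dense $*$-subalgebra $\mathcal B$ of $A$, the operator $\pi(b)$ preserves $\dom(T)$ and $\dom(T^*)$, and $[T^*,\pi(b)]$ is bounded.
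\end{itemize}

\begin{Thm}\label{thm-ideal}
Let $T$ satisfy {\bf(i)}, {\bf(ii)} and {\bf(iii$^*$)}. Then $T$ has self-adjoint extensions, and there is a closed ideal $J$ of finite codimension in $A$ over which all of them are cycles, with the same class in $K^i(J)$.

If the bounded transforms of two extensions are Fredholm modules over $A$, then their classes in $K^i(A)$ are equal for $i=1$. For $i=0$, they differ by $[\rho^+]-[\rho^-]$, where $\rho^\pm$ are finite-dimensional representations of $A$.
\end{Thm}

If $A$ has no non-zero finite-dimensional representation, then $J=A$ and one gets the entire conclusion of \cite[Thm.~1.2]{BMV}. In general, our departures from that conclusion are forced.

\begin{Prop}\label{prop-sharp}
\mbox{}
\begin{itemize}
\item[(a)] For $i=1$ and $A=C[0,1]$, there is a $T$ satisfying {\bf(i)}, {\bf(ii)} and {\bf(iii$^*$)} such that no self-adjoint extension has a Fredholm module as its bounded transform. Moreover, there is no way to assign a class to every triple satisfying {\bf(i)}--{\bf(iii)} which is compatible with restriction to $C^*$-subalgebras and gives $[D]$ whenever an extension $D$ is a cycle.
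\item[(b)] For $i=0$ and any unital $A$ with a non-zero finite-dimensional representation, there is a $T$ satisfying {\bf(i)}, {\bf(ii)} and {\bf(iii$^*$)} with two extensions that are cycles and have different classes.
\end{itemize}
\end{Prop}

The argument in \cite{BMV} assembles all extensions into a regular operator on a Hilbert $C(U(n))$-module, and seeks a homotopy there. Our proof of Theorem~\ref{thm-main} never moves the boundary condition, and uses neither Hilbert modules nor exact sequences. We couple $D_1$ and $-D_2$ by a mass $k$. This leaves at most $2n$ eigenvalues in $(-k,k)$, so there is a spectral gap of width proportional to $k$. Summing the corresponding spectral projections over $k$ gives an Eilenberg swindle.

The closest earlier positive results are those of Baum, Douglas and Taylor~\cite{BDT} and Hilsum \cite[Thm.~3.2]{Hil}; see also \cite{FGMR} and the recent paper \cite{EL}. They give independence of the extension over an algebra in which the elements mapping $\dom(T^*)$ into $\dom(T)$ are dense. The first half of Theorem~\ref{thm-ideal} is Hilsum's theorem in a special case, which we reprove, together with the remark that $J$ has finite codimension. The example in Proposition~\ref{prop-sharp}\,(a) is that of \cite{FMR}; compare \cite[\S4]{Hil}.

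We know of no earlier proof of Theorem~\ref{thm-main}, but its tools are borrowed. The mass term is the domain-wall device of Jackiw and Rebbi~\cite{JR}. Swindles with asymptotically commuting operators are familiar from localization algebras \cite{QR,DWW}. Handling two different Lipschitz algebras through their direct sum follows \cite{DM}. Lemma~\ref{lem-gap} is a form of the Davis--Kahan estimate~\cite{DK}, and the other two lemmas are standard arguments.

Section~\ref{s-lemmas} contains these three lemmas. Theorems \ref{thm-main} and \ref{thm-ideal} are proved, independently of each other, in Sections \ref{s-main} and \ref{s-ideal}. Section~\ref{s-ex} gives the counterexamples, and Section~\ref{s-add} the application to the circle.

\part{Comparison of self-adjoint extensions}

\section{Three lemmas}\label{s-lemmas}

We first recall the basic rules of $K$-homology \cite[Ch.~8]{HR}. Call a bounded operator $K$ \emph{locally compact} if $\pi(a)K$ is compact for all $a\in A$. A bounded self-adjoint operator $F$, odd if $i=0$, is a \emph{Fredholm module} if all $[F,\pi(a)]$ are compact and $F^2-1$ is locally compact. Its class is additive under direct sums. It is invariant under unitary equivalence and norm-continuous homotopy, hence under locally compact perturbation. It vanishes if $F^2=1$ and $F$ commutes with $\pi(A)$. Its negative is represented by $-F$, with the opposite grading if $i=0$.

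If a projection $P$ commutes with $\pi(A)$ modulo compacts, we write $[P]\in K^1(A)$ for the class of $2P-1$. For two mutually orthogonal such projections, the usual rotation gives $[P+Q]=[P]+[Q]$.

The theorem of Baaj and Julg~\cite{BJ} states that the bounded transform of a cycle is a Fredholm module (see \cite[\S2]{FMR} for the role of domain invariance). Call a continuous function $\chi\colon\bbR\to\bbR$ \emph{normalizing} if it tends to $\pm1$ at $\pm\infty$, and is odd when $i=0$. By Definition~\ref{def-cycle}\,(a), $f(D)$ is locally compact for all $f\in C_0(\bbR)$. Hence $\chi(D)$ represents $[D]$ for every normalizing $\chi$.

\begin{Lem}\label{lem-matrix}
Let $D$ and $D'$ be cycles on $\HH$ such that $D\oplus D'$ is a cycle over $M_2(A)$. Then $\chi(D)-\chi'(D')$ is locally compact for all normalizing $\chi,\chi'$, so that $[D]=[D']$. This applies whenever $D$ is a cycle and $D'=D+V$ with $V$ bounded and self-adjoint (and odd, if $i=0$).
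\end{Lem}

\begin{proof}
We may assume $\chi=\chi'$. Commuting $\chi(D)\oplus\chi(D')$ with $\left(\begin{smallmatrix}0&a\\0&0\end{smallmatrix}\right)$ shows that $\chi(D)\pi(a)-\pi(a)\chi(D')$ is compact. Subtracting $[\chi(D),\pi(a)]$ gives the first claim. If $D'=D+V$, then the two domains agree and have equivalent graph norms. So $D'$ satisfies Definition~\ref{def-cycle}\,(a), $\Lip(D')=\Lip(D)$, and $M_2(\Lip(D))\subseteq\Lip(D\oplus D')$.
\end{proof}

\begin{Lem}\label{lem-gap}
Let $X$ and $Y$ be self-adjoint operators without spectrum in $(\lambda-r,\lambda+r)$, where $r>0$, and let $P$ and $Q$ be their spectral projections for $(\lambda,\infty)$. If a bounded operator $b$ maps $\dom(Y)$ into $\dom(X)$ and $C:=Xb-bY$ is bounded, then
$$
\|Pb-bQ\|\le\|C\|/r\,.
$$
\end{Lem}

\begin{proof}
We may assume $\lambda=0$. For $s\ge0$, the operators $e^{-sX}P$ and $e^{sY}(1-Q)$ have norm at most $e^{-rs}$. On $\dom(Y)$, the derivative of $e^{-sX}P\,b\,e^{sY}(1-Q)$ is $-e^{-sX}P\,C\,e^{sY}(1-Q)$. Integrating over $[0,\infty)$ gives $\|Pb(1-Q)\|\le\|C\|/2r$. Passing to $-X$ and $-Y$ gives the same bound for $(1-P)bQ$. Finally, $Pb-bQ=Pb(1-Q)-(1-P)bQ$.
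\end{proof}

A sequence $(S_k)$ of bounded operators is \emph{asymptotically central} if $\|[S_k,\pi(a)]\|\to0$ for all $a\in A$. Infinite direct sums $\bigoplus_k S_k$ are taken with the representation $\pi^\infty:=\bigoplus_k\pi$. Recall that such a sum is compact if its terms are compact and tend to zero in norm. Gradings are ignored in the next lemma.

\begin{Lem}\label{lem-rank}
Let $(E_k)$ be an asymptotically central sequence of projections of uniformly bounded rank. Then $[\bigoplus_kE_k]=0$ in $K^1(A)$. If $A$ has no non-zero finite-dimensional representation, then $\|\pi(a)E_k\|\to0$ for all $a\in A$.
\end{Lem}

\begin{proof}
We first find $*$-representations $\rho_k$ of $A$ on $E_k\HH$ such that
\begin{equation}\label{eq-rho}
\|\pi(a)E_k-\rho_k(a)E_k\|\longrightarrow0\qquad(a\in A)\,.
\end{equation}
Treating each rank separately, we may identify every $E_k\HH$ with one space $\bbC^d$. Since $A$ is separable, the linear contractions $A\to M_d(\bbC)$ form a compact metrizable space under pointwise convergence. The $*$-homomorphisms form a non-empty closed subset. By asymptotic centrality, it contains every limit point of the sequence $\varphi_k:=E_k\pi(\cdot)E_k$. Let $\rho_k$ be a $*$-homomorphism nearest to $\varphi_k$. By compactness, $\varphi_k-\rho_k\to0$ pointwise, and \eqref{eq-rho} follows. This already proves the second claim, where all $\rho_k$ are zero.

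Put $E:=\bigoplus_kE_k$ and $\rho:=\bigoplus_k\rho_k$. By \eqref{eq-rho}, the isometry $v_t\colon\xi\mapsto(\cos t\cdot\xi,\sin t\cdot\xi)$, defined on the range of $E$, intertwines $\rho$ with $\pi^\infty\oplus\rho$ modulo compacts. So the projections $v_tv_t^*$, for $0\le t\le\pi/2$, form a homotopy from $E\oplus0$ to $0\oplus1$. The latter commutes with $\pi^\infty\oplus\rho$, whence $[E]=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s-main}

We have to show that $x:=[D_1]-[D_2]$ vanishes. Steps (1) and (2) apply to both degrees.

\smallskip
\noindent(1) \emph{The mass term.}
Let $A$ act on $\HH\oplus\HH$ by $\pi':=\pi\oplus\pi$. If $i=0$ and $\gamma$ is the grading of $\HH$, grade this space by $\Gamma:=\gamma\oplus(-\gamma)$. For integers $k\ge0$, consider the self-adjoint operator
$$
M_k:=\begin{pmatrix}D_1&k\\k&-D_2\end{pmatrix}\quad\text{on}\quad\dom(D_1)\oplus\dom(D_2)\,,
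$$
which is odd if $i=0$. The operator $M_0$ is a cycle over $A\oplus A$, and $M_k-M_0$ is bounded. Apply Lemma~\ref{lem-matrix} over $A\oplus A$ and restrict to the diagonal copy of $A$. We obtain:
\begin{itemize}
\item[$(*)$] all the operators $\chi(M_k)$, with $k\ge0$ and $\chi$ normalizing, are Fredholm modules representing $x$, and any two differ by a locally compact operator.
\end{itemize}
For $\zeta=(\xi,\eta)\in\dom(T)\oplus\dom(T)$, the symmetry of $T$ makes the cross terms cancel:
$$
\|M_k\zeta\|^2=\|T\xi+k\eta\|^2+\|k\xi-T\eta\|^2=\|T\xi\|^2+\|T\eta\|^2+k^2\|\zeta\|^2\ge k^2\|\zeta\|^2.
$$
By {\bf(i)}, these vectors form a subspace of codimension $2n$ in $\dom(M_k)$. Every non-zero vector $\zeta$ in the spectral subspace of $M_k$ for $(-k,k)$ lies in $\dom(M_k)$ and satisfies $\|M_k\zeta\|<k\|\zeta\|$. Therefore \emph{this spectral subspace has dimension at most $2n$}.

\smallskip
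\noindent(2) \emph{The gap.}
Put $\delta:=1/(4n+2)$. From now on, $k\ge k_0:=4n+3$, so that $\delta k>1$. Cut $(0,k)$ into $2n+1$ open intervals of length $2\delta k$. By (1), one of them contains no spectrum of $M_k$; let $\lambda_k$ be its midpoint. Since $\|M_{k+1}-M_k\|=1$, the spectrum of $M_{k+1}$ has distance at least $\delta k-1$ from $\lambda_k$. Let $P_k$ and $Q_k$ be the spectral projections of $M_k$ and $M_{k+1}$, respectively, for $(\lambda_k,\infty)$. Lemma~\ref{lem-gap} with $b=1$ gives
\begin{equation}\label{eq-close}
\|P_k-Q_k\|\le(\delta k-1)^{-1}\longrightarrow0\,.
\end{equation}

Next, let $a\in A$ and $\varepsilon>0$. Choose $b_j\in\Lip(D_j)$ with $\|a-b_j\|\le\varepsilon$, and put $b:=\pi(b_1)\oplus\pi(b_2)$. Then $\|[M_k,b]\|\le\|[M_0,b]\|+2k\varepsilon$, so Lemma~\ref{lem-gap} gives
$$
\|[P_k,\pi'(a)]\|\le2\varepsilon+\frac{\|[M_0,b]\|+2k\varepsilon}{\delta k}\,.
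$$
Letting $k\to\infty$ and then $\varepsilon\to0$, we see that $(P_k)$ is asymptotically central. By \eqref{eq-close}, so is $(Q_k)$.

Finally, let $E_k^+$ and $E_k^-$ be the spectral projections of $M_{k+1}$ for $(\lambda_k,\lambda_{k+1}]$ and $(\lambda_{k+1},\lambda_k]$, at least one of these intervals being empty. Then
\begin{equation}\label{eq-jump}
Q_k+E_k^-=P_{k+1}+E_k^+,
\end{equation}
and both sums are orthogonal. By (1), $E_k^\pm$ has rank at most $2n$. It equals either $0$ or $\pm(Q_k-P_{k+1})$, so it is asymptotically central. Thus Lemma~\ref{lem-rank} applies to $(E_k^+)$ and to $(E_k^-)$.

\smallskip
\noindent(3) \emph{The swindle for $i=1$.}
Because $\lambda_k$ lies in a spectral gap, $2P_k-1$ and $2Q_k-1$ are among the operators in $(*)$. Together with asymptotic centrality, this shows that the sums $\bigoplus P_k$, $\bigoplus Q_k$ and $\bigoplus P_{k+1}$, taken over $k\ge k_0$, define classes in $K^1(A)$. We have
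$$\textstyle
x+\big[\bigoplus P_{k+1}\big]=\big[\bigoplus P_k\big]=\big[\bigoplus Q_k\big]=\big[\bigoplus P_{k+1}\big]\,.
$$
The first equality holds because $[P_{k_0}]=x$. The second holds because $\bigoplus(P_k-Q_k)$ is locally compact, by $(*)$ and \eqref{eq-close}. The third follows from \eqref{eq-jump}, since $[\bigoplus E_k^\pm]=0$. Hence $x=0$.

\smallskip
\noindent(4) \emph{The swindle for $i=0$.}
Since $\Gamma M_k\Gamma=-M_k$, the operator $G_k:=P_k-\Gamma P_k\Gamma$ is an odd normalizing function of $M_k$, so $(*)$ applies to it. The sequence $(G_k)$ is asymptotically central, and $1-G_k^2$ is the spectral projection of $M_k$ for $[-\lambda_k,\lambda_k]$, which has rank at most $2n$. By the hypothesis on $A$ and Lemma~\ref{lem-rank}, both $\pi'(a)(1-G_k^2)$ and $\pi'(a)E_k^\pm$ tend to zero in norm. By \eqref{eq-close} and \eqref{eq-jump}, so does $\pi'(a)(P_k-P_{k+1})$, and hence so does $\pi'(a)(G_k-G_{k+1})$. Therefore $\bigoplus G_k$ and $\bigoplus G_{k+1}$ are Fredholm modules with locally compact difference. Their classes are thus equal, while they differ by $[G_{k_0}]=x$. Hence $x=0$.
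\qed

\section{Proof of Theorem \ref{thm-ideal}}\label{s-ideal}

For $i=1$, self-adjoint extensions exist by {\bf(i)}. For $i=0$, let $T^+$ be the part of $T$ acting on the even subspace; then $\left(\begin{smallmatrix}0&(T^+)^*\\T^+&0\end{smallmatrix}\right)$ is one. By {\bf(ii)}, $\pi(a)(T^*T+1)^{-1/2}$ is compact. This means that $\pi(a)$ is compact from $\dom(T)$, with the graph norm, to $\HH$. By {\bf(i)}, the same is true on $\dom(T^*)$. So every self-adjoint extension satisfies Definition~\ref{def-cycle}\,(a).

The algebra $\mathcal B$ acts on the $2n$-dimensional space $\dom(T^*)/\dom(T)$. Let $\mathcal I$ be the kernel of this action, and put $\mathcal J:=\mathcal I\cap\mathcal I^*$. This is a $*$-ideal of finite codimension in $\mathcal B$, so its closure $J$ is an ideal of finite codimension in $A$.

Let $D_1$ and $D_2$ be self-adjoint extensions of $T$. Both are restrictions of $T^*$, and $\pi(\mathcal J)$ maps $\dom(T^*)$ into $\dom(T)$. Hence $\mathcal J\subseteq\Lip(D_j)$ and $M_2(\mathcal J)\subseteq\Lip(D_1\oplus D_2)$. So $D_1$ and $D_2$ are cycles over $J$, and they have the same class in $K^i(J)$ by Lemma~\ref{lem-matrix}.

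For the last assertion, we use the half-exactness of $K$-homology \cite[Thm.~19.5.7]{Bla}: if $A\to A/J$ has a completely positive contractive section, then
$$
K^i(A/J)\longrightarrow K^i(A)\longrightarrow K^i(J)
$$
is exact. Here $A/J$ is finite-dimensional, so the section exists. The difference of the two classes over $A$ therefore comes from $K^i(A/J)$. Since $A/J$ is a finite sum of matrix algebras, this group is zero for $i=1$, and is generated by the irreducible representations for $i=0$.
\qed

\part{Examples and an application}

\section{Proof of Proposition \ref{prop-sharp}}\label{s-ex}

Let $d$ be the operator $-\sqrt{-1}\,\frac{d}{dt}$ on $L^2[0,1]$, with domain $H^1_0[0,1]$. Its deficiency indices equal $1$. The domain of $d^*$ is $H^1[0,1]$, which embeds compactly in $L^2[0,1]$.

\smallskip
\noindent(a) Let $A=C[0,1]$ act by multiplication, and take $T=d$ and $\mathcal B=C^1[0,1]$. Conditions {\bf(i)}, {\bf(ii)} and {\bf(iii$^*$)} hold over $A$, and also over $A_0:=\{f\in A\mid f(0)=f(1)\}$. The self-adjoint extensions $D_\theta$ are given by the boundary conditions $\xi(1)=e^{\sqrt{-1}\,\theta}\xi(0)$, and each is a cycle over $A_0$.

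The eigenfunctions of $D_\theta$ are $e^{\sqrt{-1}\,(2\pi m+\theta)t}$, for $m\in\bbZ$. So the unitary $e^{2\pi\sqrt{-1}\,t}\in A_0$ compresses to a unilateral shift on the positive spectral subspace. This shift has index $-1$, whence $[D_\theta]\ne0$ in $K^1(A_0)$. But $K^1(A)=0$, so $[D_\theta]$ is not the restriction of any class over $A$. Both claims follow.

\smallskip
\noindent(b) Choose a unital representation $\rho$ of $A$ on $\bbC^m$, with $m\ge1$. Let $A$ act by $1\otimes\rho$ on $(L^2[0,1]\oplus L^2[0,1])\otimes\bbC^m$, graded by the two summands, and put
$$
T:=\begin{pmatrix}0&d\\d&0\end{pmatrix}\otimes1\,,\qquad
D_1:=\begin{pmatrix}0&d\\d^*&0\end{pmatrix}\otimes1\,,\qquad
D_2:=\begin{pmatrix}0&d^*\\d&0\end{pmatrix}\otimes1\,.
$$
These operators commute with $A$, and their domains embed compactly. Hence $T$ satisfies {\bf(i)} with $n=2m$, {\bf(ii)} and {\bf(iii$^*$)}, and its odd self-adjoint extensions $D_1$ and $D_2$ are cycles. Now $\ker d=0$, while $\ker d^*$ consists of the constants. So $[D_1]$ and $[D_2]$ pair with the unit of $A$ to give the indices $m$ and $-m$.
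\qed

\section{The addition formula on the circle}\label{s-add}

Theorem~\ref{thm-main} supplies the missing step in the analytical proof of \cite[Thm.~2.1]{BMV}. Let $[D]\in K^1(C(S^1))$ be the class of the Dirac operator. Let $p\colon S^1\to S^1\vee S^1$ be the pinching map, and let $\iota_1,\iota_2$ be the inclusions of the two circles.

\begin{Cor}
In $K^1(C(S^1\vee S^1))$, one has $p_*[D]=(\iota_1)_*[D]+(\iota_2)_*[D]$.
\end{Cor}

\begin{proof}
View $C(S^1\vee S^1)$ as $\{f\in C[0,2]\mid f(0)=f(1)=f(2)\}$, acting on $L^2[0,1]\oplus L^2[1,2]$. Let $T=d\oplus d$, so that $n=2$. The boundary conditions
$$
\xi(1^-)=\xi(1^+),\ \ \xi(0)=\xi(2)\qquad\text{and}\qquad\xi(0)=\xi(1^-),\ \ \xi(1^+)=\xi(2)
$$
define self-adjoint extensions $D_1$ and $D_2$ with compact resolvent. Both are cycles, because the $C^1$ functions in the algebra preserve both domains and have bounded commutators. The first represents $p_*[D]$, after a rescaling which does not affect the class. The second represents $(\iota_1)_*[D]+(\iota_2)_*[D]$. Now apply Theorem~\ref{thm-main}\,(1).
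\end{proof}

Pushing forward along $f_1\vee f_2$ gives $(f_1\#f_2)_*[D]=(f_1)_*[D]+(f_2)_*[D]$ for loops $f_1,f_2$ as in \cite[Thm.~2.1]{BMV}. The analytical proof of the formula for surfaces \cite[Thm.~2.2]{BMV} involves infinite deficiency indices and is not covered by our results. The topological proof given there does not rely on the theorem discussed here.

\end{document}
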